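\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\rH}{\mathrm H}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rR}{\mathrm R}
\newcommand{\rT}{\mathrm T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
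\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}

\title{Bloch's conjecture for equivalences between twisted abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Li and Zhang proved that the action of a derived equivalence of twisted abelian surfaces on the Albanese kernel is determined by its action on the holomorphic two-form. We extend this to twisted abelian varieties of any dimension $g$. Every (anti-)equivalence preserves the Beauville filtration, and we prove Bloch's conjecture for its $s$-th step whenever $s<g$ or $g\le 3$.

For the deepest step $s=g$, we prove the conjecture on every twisted abelian variety for equivalences that agree at level three. In particular, the group of autoequivalences always acts on the deepest zero-cycles through a finite quotient. We remove the level condition under explicit hypotheses on the endomorphism algebra, and show that removing it in general would imply a case of the generalized Hodge conjecture for Weil classes.
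\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bloch's conjecture for derived equivalences in any dimension}

Let $X$ be a complex abelian variety of dimension $g$. Its rational Chow ring carries Beauville's grading \cite{Bea86} and the associated filtration,
\[
\CH^p(X)_{(t)}=\{z\in\CH^p(X)\mid [n]^*z=n^{2p-t}z\ \text{ for all }n\},\qquad
F^s\CH^*(X)=\bigoplus_{t\ge s}\CH^*(X)_{(t)} .
\]
The last step $F^g=\CH_0(X)_{(g)}$ is the $g$-th Pontryagin power of the group of zero-cycles of degree zero. For a surface it is the Albanese kernel. According to Bloch's principle, $F^s$ should be controlled by the spaces
\[
\HH_t(X)=\bigoplus_{p-q=t}\rH^{p,q}(X),\qquad t\ge s .
\]

For $g\ge3$, the Fourier transform sends part of the Albanese kernel to cycles of positive dimension, so the Albanese kernel is not preserved by derived equivalences. The Beauville filtration is preserved. We show in Proposition~\ref{prop:kernel} that an equivalence $\Psi\colon\Db(X,\alpha)\to\Db(X',\alpha')$ between twisted abelian varieties induces isomorphisms
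\[
\Psi^{\CH}_t\colon \mathrm{gr}^t_F\CH^*(X)\longrightarrow \mathrm{gr}^t_F\CH^*(X'),\qquad
\Psi^{\rH}_t\colon \HH_t(X)\longrightarrow\HH_t(X').
\]
For $t=g$ we denote them by
\[
\Psi^{\CH_0}\colon\CH_0(X)_{(g)}\longrightarrow\CH_0(X')_{(g)},\qquad
\Psi^{g,0}\colon\rH^{g,0}(X)\longrightarrow\rH^{g,0}(X').
\]
To an anti-equivalence $\Psi$ we attach the same data as to the equivalence $\DD\circ\Psi\colon\Db(X,\alpha)\to\Db(X',-\alpha')$, where $\DD$ is the derived dual. The abelian part of \cite[Conjecture~1.1]{CLZ} is the case $g=s=2$ of the following statement.

\begin{conjecture}[Bloch's conjecture for (anti-)equivalences]\label{conj}
Let $\Psi_1,\Psi_2$ be two equivalences, or two anti-equivalences, from $\Db(X,\alpha)$ to $\Db(X',\alpha')$, and let $0\le s\le g$. Then
\[
(\Psi_1)^{\rH}_t=(\Psi_2)^{\rH}_t\ \text{ for all }t\ge s
\quad\Longleftrightarrow\quad
(\Psi_1)^{\CH}_t=(\Psi_2)^{\CH}_t\ \text{ for all }t\ge s .
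\]
\end{conjecture}

\begin{remark}\label{rmk:auto}
All these maps are compatible with composition. It therefore suffices to compare an autoequivalence with the identity: take $\Psi_1^{-1}\Psi_2$, or $(\DD\Psi_1)^{-1}(\DD\Psi_2)$. Extending the terminology for surfaces, we call an autoequivalence $\Psi$ \emph{symplectic} if $\Psi^{g,0}=\id$.
\end{remark}

The closest earlier results are the following.
\begin{itemize}
\item Chen--Li--Zhang \cite[Theorem A]{CLZ} proved the case $g=s=2$. They descend an equivalence to the twisted Kummer surface and apply the results of Li--Yu--Zhang \cite{LYZ} on K3 surfaces, which build on Huybrechts \cite{Huy}. See \cite{CL} for later progress on K3 surfaces.
\item Pawar \cite{Paw} showed, for a class of abelian varieties, that a symmetrically distinguished correspondence kills $\CH_0(X)_{(g)}$ if it kills a certain quotient of $\rH^g(X)$. He applied this to automorphisms.
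\item Vial \cite{Via} treated the generalized Bloch conjecture for correspondences that are polynomials in symmetric divisors, on abelian varieties of totally real type and on their products with powers of some small CM factors. He points out that his method does not extend directly to Albert type IV.
\end{itemize}

Our first theorem makes no assumption on the abelian variety or the Brauer class. Recall that $(X,\alpha)$ determines a $2g$-dimensional abelian variety $A_{X,\alpha}$, equal to $X\times\widehat X$ when $\alpha=0$. An equivalence $\Psi$ induces an isomorphism $f_\Psi\colon A_{X,\alpha}\to A_{X',\alpha'}$.

\begin{maintheorem}\label{thm:A}
Conjecture~\ref{conj} holds if $s<g$, and it holds for all $s$ if $g\le3$. In the remaining case $s=g\ge4$, the implication $\Leftarrow$ always holds, and $\Rightarrow$ holds whenever $f_{\Psi_1}$ and $f_{\Psi_2}$ agree on $A_{X,\alpha}[\ell]$ for some integer $\ell\ge3$.
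\end{maintheorem}

Thus the case $s=2$ considered in \cite{CLZ}, as well as the case $s=3$, holds in every dimension. The proof does not use K3 surfaces.

\subsection{The action on the deepest zero-cycles}

When $s<g$, either condition in Conjecture~\ref{conj} forces $\Psi_1$ and $\Psi_2$ to agree on all of cohomology (Proposition~\ref{prop:lower}). The substantial case is $s=g$, where the hypothesis concerns a single line of forms and the group of symplectic autoequivalences is large. Here the key result is the following.

\begin{maintheorem}\label{thm:B}
Let $(X,\alpha)$ be a twisted abelian variety of dimension $g$. Let $\Psi$ be an autoequivalence such that $f_\Psi$ is the identity on $A_{X,\alpha}[\ell]$ for some $\ell\ge3$. Then there is a sign $\varepsilon$ with
\[
\Psi^{g,0}=\varepsilon\cdot\id\qquad\text{and}\qquad\Psi^{\CH_0}=\varepsilon\cdot\id .
\]
Consequently, the image of $\Aut\Db(X,\alpha)$ in $\GL(\CH_0(X)_{(g)})$ is finite, of order at most $2\,|\GL_{4g}(\ZZ/3)|$.
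\end{maintheorem}

The usual route from holomorphic forms to zero-cycles passes through the generalized Hodge conjecture, which is not known for abelian varieties of type IV. We avoid it by using the integrality of $f_\Psi$. The action on $\CH_0(X)_{(g)}$ is recorded faithfully by a polarized Hodge structure, and Kronecker's theorem applies to the ratios of its eigenvalues.

The finite group that is left can be bounded explicitly. In Definition~\ref{def:defect} we introduce a group $\Delta(X)$ of roots of unity in the centre of $\End^0(X)$. It depends only on the isogeny class of $X$.

\begin{maintheorem}\label{thm:C}
Assume that no simple isogeny factor of type III occurs in $X$ with multiplicity exactly one. Then for every $\alpha$, the symplectic autoequivalences of $\Db(X,\alpha)$ act on $\CH_0(X)_{(g)}$ through a homomorphism to $\Delta(X)$. This group is trivial, so that Conjecture~\ref{conj} holds for all $\alpha$ and all $s$, in each of the following cases:
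\begin{enumerate}
\item the simple factors of type IV, counted without multiplicity, have total dimension at most $3$;
\item up to isogeny there is only one simple factor $B$ of type IV, its dimension is odd, and the centre of $\End^0(B)$ contains no root of unity of odd order greater than $1$.
\end{enumerate}
In case \textup{(1)}, moreover, every equivalence $\Psi\colon\Db(X,\alpha)\to\Db(X,\beta)$ with $\Psi^{g,0}=\pm\id$ satisfies $\Psi^{\CH_0}=\pm\id$, with the same sign.
\end{maintheorem}

For $g=2$ and $\beta=\pm\alpha$, the last assertion gives the four sign rules of \cite[Theorem A]{CLZ}. In the convention used there, an anti-equivalence $\Psi$ acts on two-forms by $-(\DD\Psi)^{2,0}$. Case (2) includes all powers of an odd-dimensional abelian variety whose endomorphism algebra is an imaginary quadratic field other than $\QQ(\sqrt{-3})$, with any signature.

We do not prove the case $s=g\ge4$ of Conjecture~\ref{conj} in full. Proposition~\ref{prop:weil} shows that it would force the Weil classes of all abelian varieties of Weil type for $\QQ(i)$, in dimensions $g\equiv2\pmod 4$, to be supported on divisors. To our knowledge this is open.

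\medskip\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item \textbf{Section 2} recalls the results we use on cycles and on twisted derived categories.
\item \textbf{Section 3} describes the Chern character of a kernel and settles the case $s<g$.
\item \textbf{Section 4} constructs the Hodge structure controlling $\CH_0(X)_{(g)}$ and proves Theorem~\ref{thm:B}.
\item \textbf{Section 5} proves Theorems~\ref{thm:C} and~\ref{thm:A} and discusses Weil classes.
\end{itemize}

\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item We work over $\CC$. Chow groups have rational coefficients, and $\End^0(X)=\End(X)\otimes\QQ$.
\item A cycle on $X\times X'$, not necessarily homogeneous, acts from $X$ to $X'$.
\item The Poincar\'e bundle is $\cP$, and $\cP_\xi\in\Pic^0(X)$ is the line bundle given by $\xi\in\widehat X$.
\end{itemize}

\section{Preliminaries on cycles and twisted derived categories}

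\subsection{The Beauville grading and Lefschetz cycles}

By \cite{Bea86}, $\CH^p(X)=\bigoplus_{t=p-g}^{p}\CH^p(X)_{(t)}$. The index $t$ is additive under intersection and is preserved by pullback and pushforward along homomorphisms. A correspondence in $\CH^*(X\times X')_{(t)}$ therefore raises the index by $t$. Cycles of nonzero index are homologically trivial. The group $\CH^1(X)_{(0)}$ consists of the symmetric divisor classes, and $\CH^1(X)$ is its direct sum with $\CH^1(X)_{(1)}=\Pic^0(X)_\QQ$.

Let $\rR^*(X)\subset\CH^*(X)_{(0)}$ be the subalgebra generated by symmetric divisors. Let $S(X)$ be the Lefschetz group, that is, the centralizer of $\End^0(X)$ in the symplectic group of a polarization on $\rH^1(X,\QQ)$. It is reductive, and possibly disconnected.

\begin{theorem}[Milne \cite{Mil}, O'Sullivan \cite{OS}; see also \cite{Moo,Via}]\label{thm:lef}
\leavevmode
\begin{enumerate}
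\item The cycle class map is injective on $\rR^*(X)$. The algebras $\rR^*$ are stable under pullback and pushforward along homomorphisms of abelian varieties.
\item The image of $\rR^*(X\times X)$ in cohomology is $\rH^*(X\times X,\QQ)^{S(X)}$.
\end{enumerate}
\end{theorem}

Hence $\cR\coloneqq\rR^*(X\times X)$ is an algebra under composition of correspondences, and
\begin{equation}\label{eq:commutant}
\cR\xrightarrow{\ \sim\ }\End_{S(X)}\rH^*(X,\QQ).
\end{equation}
In particular, $\cR$ is finite-dimensional and semisimple.

\subsection{From zero-cycles to holomorphic forms}

\begin{theorem}[Bloch--Srinivas \cite{BS}]\label{thm:BS}
Let $Y,Z$ be smooth projective varieties and let $\Gamma\in\CH^*(Y\times Z)$. If $\Gamma|_{y\times Z}=0$ for all $y\in Y(\CC)$, then $\Gamma$ is supported on $D\times Z$ for some divisor $D\subset Y$.
\end{theorem}

Choose a polynomial $Q_k$ with $Q_k(2^j)=\delta_{jk}$ for $0\le j\le 2g$, and put $\pi_k=Q_k([2]^*)\in\cR$. Then $\pi_{2g-s}$ projects $\rH^*(X)$ onto $\rH^{2g-s}(X)$, and $\CH_0(X)$ onto $\CH_0(X)_{(s)}$.

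\begin{lemma}\label{lem:mumford}
If $\gamma\in\CH^*(X\times X')$ kills $\CH_0(X)_{(s)}$, then it kills $\rH^{g,g-s}(X)$.
\end{lemma}

\begin{proof}
The correspondence $\gamma\circ\pi_{2g-s}$ kills every point, so it is supported on $D\times X'$ for a divisor $D$. Its action on cohomology factors through the restriction to a resolution of $D$. That resolution has dimension $g-1$, so it has no nonzero class of type $(g,g-s)$.
\end{proof}

\subsection{Twisted derived categories and the variety $A_{X,\alpha}$}

Let $r$ be the order of $\alpha\in\Br(X)$. Pullback along $[r]$ identifies $\Db(X,\alpha)$ with the category of $X[r]$-equivariant complexes on $X$, twisted by a $2$-cocycle representing $\alpha$; see \cite[\S2.4]{CLZ}. We fix such a model, use the inverse cocycle for $-\alpha$, and write $\widetilde E\in\Db(X)$ for the pullback of $E$. Each $w=(u,\xi)\in X\times\widehat X$ defines an autoequivalence $\Phi_w$, given in this model by
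\[
\widetilde E\longmapsto t_{u*}\widetilde E\otimes[r]^*\cP_\xi .
\]

\begin{theorem}[{\cite{Orl} for $\alpha=0$ and \cite{LLT} in general; see \cite[\S3.1]{CLZ} and \cite{Ols}}]\label{thm:rouquier}
There is an isogeny $q\colon X\times\widehat X\to A_{X,\alpha}$ such that $\Phi_w$ depends only on $q(w)$. Every equivalence $\Psi\colon\Db(X,\alpha)\to\Db(X',\alpha')$ induces an isomorphism of abelian varieties $f_\Psi\colon A_{X,\alpha}\to A_{X',\alpha'}$, compatibly with composition, and
\[
\Phi_{w'}\circ\Psi\simeq\Psi\circ\Phi_w\qquad\text{whenever }q'(w')=f_\Psi(q(w)).
\]
\end{theorem}

Let $\Sigma_\Psi$ be the identity component of the group of such pairs $(w,w')$. Its projections to $X\times\widehat X$ and to $X'\times\widehat{X'}$ are isogenies.

\subsection{Fourier--Mukai actions on cycles and cohomology}

An equivalence $\Psi$ has a twisted Fourier--Mukai kernel $\cE$, unique up to isomorphism \cite{CS}. Its pullback $\widetilde\cE$ along $m=[r]\times[r']$ is untwisted. Since $m^*$ is an automorphism of the rational Chow ring, we may define
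\[
\Gamma_\Psi=\ch(\cE)\coloneqq(m^*)^{-1}\ch(\widetilde\cE)\in\CH^*(X\times X').
\]
Grothendieck--Riemann--Roch gives $\Gamma_{\Psi_2\Psi_1}=\Gamma_{\Psi_2}\circ\Gamma_{\Psi_1}$, and $\Gamma_{\id}$ is the diagonal. The actions of $\Psi$ on Chow groups and on cohomology are those of $\Gamma_\Psi$. Since $\Gamma_\Psi$ is algebraic, it maps $\HH_t(X)$ to $\HH_t(X')$. For example,
\begin{equation}\label{eq:translation}
\Gamma_{\Phi_{(u,\xi)}}\colon z\longmapsto t_{ru*}(z)\cdot\exp c_1(\cP_\xi).
\end{equation}

Another normalization of the twisted Chern character composes $\Gamma_\Psi$ on both sides with multiplication by exponentials of rational divisor classes. This does not affect Conjecture~\ref{conj}. It does not change $\Psi^{\CH_0}$ or $\Psi^{g,0}$ either, because divisors kill both zero-cycles and $\rH^{g,0}$.

\section{Chern characters of twisted Fourier--Mukai kernels}

This section adapts ideas of Mukai \cite{Muk}, Golyshev--Lunts--Orlov \cite{GLO} and Polishchuk \cite{Pol} to twisted kernels modulo rational equivalence. For related group and Lie algebra actions on untwisted Chow groups, see \cite{BeaSL,Moo}.

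\subsection{Semi-homogeneous complexes}

\begin{lemma}\label{lem:semihom}
Let $Y$ be an abelian variety and $G\in\Db(Y)$. Suppose that $t_{y*}G\otimes\cP_\xi\simeq G$ for all $(y,\xi)$ in an abelian subvariety of $Y\times\widehat Y$ of dimension $\dim Y$. Then $\ch(G)\in\CH^*(Y)$ is a polynomial in divisor classes.
\end{lemma}

\begin{proof}
The Fourier transform and its inverse preserve polynomials in divisors. Indeed, these polynomials are spanned by the classes $\rho\cdot\exp c_1(\cP_\xi)$ with $\rho\in\rR^*(Y)$. The transform of such a class is a translate of the transform of $\rho$, and the latter lies in $\rR^*(\widehat Y)$ by Theorem~\ref{thm:lef}(1).

The hypothesis on $G$ passes to its cohomology sheaves. It is also preserved by tensoring with a line bundle and by the Fourier transform. A coherent sheaf tensored with a sufficiently ample line bundle has a locally free Fourier transform. We may therefore assume that $G$ is a vector bundle, of rank $n>0$ and determinant $L$.

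If $G\otimes\cP_\xi\simeq G$, then $n\xi=0$ by taking determinants. So the given subvariety is finite over $Y$, and hence surjects onto $Y$. Thus for every $y\in Y$ there is $P_y\in\Pic^0(Y)$ with
\[
t_y^*G\simeq G\otimes P_y,\qquad P_y^{n}\simeq t_y^*L\otimes L^{-1}.
\]
By the theorem of the square,
\[
t_y^*[n]^*G\simeq[n]^*G\otimes P_{ny}^{n}\simeq[n]^*G\otimes(t_y^*L\otimes L^{-1})^{n}.
\]
Hence $[n]^*G\otimes L^{-n}$ is invariant under all translations. Such a bundle is an iterated extension of line bundles in $\Pic^0(Y)$ \cite[Theorem 4.17]{Muk}. So $[n]^*\ch(G)$ is a polynomial in divisors. The same holds for $\ch(G)$, because $[n]^*$ is an automorphism of the graded ring $\CH^*(Y)$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every equivalence $\Psi\colon\Db(X,\alpha)\to\Db(X',\alpha')$ there is a unique $\gamma_\Psi\in\rR^*(X\times X')$ with
\[
\Gamma_\Psi-\gamma_\Psi\in F^1\CH^*(X\times X').
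\]
Consequently $\Psi$ maps $F^s\CH^*(X)$ onto $F^s\CH^*(X')$. On the graded pieces and on cohomology it acts as $\gamma_\Psi$.
\end{proposition}

\begin{proof}
For $w=(u,\xi)$ and $w'=(u',\xi')$, the kernel of $\Phi_{w'}\Psi\Phi_w^{-1}$ pulls back to
\[
t_{(u,u')*}\widetilde\cE\otimes(\cP_{-r\xi}\boxtimes\cP_{r'\xi'}).
\]
If $(w,w')\in\Sigma_\Psi$, this is isomorphic to $\widetilde\cE$, by Theorem~\ref{thm:rouquier} and the uniqueness of kernels. The homomorphism $(w,w')\mapsto(u,u',-r\xi,r'\xi')$ has finite kernel, and $\dim\Sigma_\Psi=2g=\dim(X\times X')$. By Lemma~\ref{lem:semihom}, $\ch(\widetilde\cE)$ is a polynomial in divisors, and so is $\Gamma_\Psi$.

Split each divisor into its components of index $0$ and $1$. Then $\Gamma_\Psi$ has no component of negative index, and its component $\gamma_\Psi$ of index $0$ lies in $\rR^*(X\times X')$. The other components raise the index and are homologically trivial. Applying the same argument to $\Psi^{-1}$ gives surjectivity on $F^s$.
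\end{proof}

\subsection{Clifford multiplication}

Put $V=\rH^1(X,\QQ)$ and $\Lambda_X=V\oplus V^*$. An element $v=(a,\varphi)\in\Lambda_X$ acts on $\rH^*(X,\QQ)=\bigwedge V$ by
\[
c(v)=a\wedge(-)+\iota_\varphi .
\]
The map $c$ is injective, and $c(v)^2=\varphi(a)$ defines a nondegenerate quadratic form on $\Lambda_X$. The operators $c(v)$ generate the algebra $\End\rH^*(X,\QQ)$.

\begin{proposition}\label{prop:clifford}
There are identifications $\rH_1(A_{X,\alpha},\QQ)\simeq\Lambda_X$ under which every equivalence $\Psi$ satisfies, on cohomology,
\begin{equation}\label{eq:clifford}
\gamma_\Psi\circ c(v)=c(f_\Psi v)\circ\gamma_\Psi\qquad\text{for all }v\in\Lambda_X.
\end{equation}
\end{proposition}

\begin{proof}
The correspondences \eqref{eq:translation} are the fibres of a single cycle over $X\times\widehat X$. This cycle induces the map
\[
\rH^*(X)\longrightarrow\rH^*(X\times\widehat X)\otimes\rH^*(X),\qquad z\longmapsto \exp c_1(\cP)\cdot\mu^*z,
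\]
where $\mu(u,\xi,x)=x-ru$. Its component in $\rH^1(X\times\widehat X)\otimes\rH^*(X)$ defines a linear map $\rH_1(X\times\widehat X,\QQ)\to\End\rH^*(X,\QQ)$. This map sends $\varphi\in\rH_1(X,\QQ)=V^*$ to $-r\iota_\varphi$. It sends $\rH_1(\widehat X,\QQ)$ isomorphically onto the operators $a\wedge(-)$, since $c_1(\cP)\in\rH^1(\widehat X)\otimes\rH^1(X)$ is a perfect pairing. Together with $q$, it gives the identification.

Now consider the cycle on $\Sigma_\Psi\times X\times X'$ whose fibre over $(w,w')$ is
\[
\Gamma_\Psi\circ\Gamma_{\Phi_w}-\Gamma_{\Phi_{w'}}\circ\Gamma_\Psi .
\]
All its fibres vanish. By Theorem~\ref{thm:BS}, it vanishes over a dense open subset $\Sigma^\circ\subset\Sigma_\Psi$. Since $\rH^1(\Sigma_\Psi,\QQ)\to\rH^1(\Sigma^\circ,\QQ)$ is injective, the K\"unneth component of its class in $\rH^1(\Sigma_\Psi)\otimes\rH^*(X\times X')$ is zero. As $\rH_1(\Sigma_\Psi,\QQ)$ is the graph of $f_\Psi$, this is \eqref{eq:clifford}.
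\end{proof}

\subsection{The case $s<g$}

\begin{proposition}\label{prop:lower}
For an autoequivalence $\Psi$ of $\Db(X,\alpha)$, the following are equivalent:
\begin{enumerate}
\item $\Psi^{\rH}_t=\id$ for $t=g-1$ and $t=g$;
\item $\Psi^{\rH}_t=\id$ for all $t$;
\item $\Psi^{\CH}_t=\id$ for all $t$;
\item $\Psi^{\CH}_t=\id$ for $t=g-1$ and $t=g$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for $s<g$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_\Psi$ and $f=f_\Psi$.

(1)$\Rightarrow$(2). The subspace $\Lambda^-=\rH^{0,1}\oplus(\rH^{1,0})^*$ of $\Lambda_{X,\CC}$ consists of the $v$ for which $c(v)$ maps each $\HH_t$ to $\HH_{t-1}$. By \eqref{eq:clifford}, it is stable under $f$. Let $\Omega$ span $\rH^{g,0}$. The map $\Lambda^-\to\HH_{g-1}$, $v\mapsto c(v)\Omega$, is injective, and
\[
c(fv)\Omega=\gamma\,c(v)\,\gamma^{-1}\Omega=c(v)\Omega\qquad\text{for }v\in\Lambda^-.
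\]
So $f$ is the identity on $\Lambda^-$, and hence on its complex conjugate. Thus $f=\id$. Then $\gamma$ commutes with all $c(v)$, so it is a scalar on cohomology. It fixes $\Omega$, so the scalar is $1$.

(2)$\Rightarrow$(3). By \eqref{eq:commutant}, $\gamma$ is the diagonal. The implication (3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). By Lemma~\ref{lem:mumford}, $\gamma-1$ kills $\rH^{g,0}$ and $\rH^{g,1}$. The Fourier transform $\mathcal F$ from $\widehat X$ to $X$ preserves the index, so $(\gamma-1)\circ\mathcal F$ kills $\CH_0(\widehat X)_{(g-1)}$. By the same lemma, $\gamma-1$ kills $\mathcal F\bigl(\rH^{g,1}(\widehat X)\bigr)=\rH^{g-1,0}(X)$.
\end{proof}

\section{Bloch's conjecture for the deepest zero-cycles}

\subsection{A Hodge structure controlling $\CH_0(X)_{(g)}$}

The next lemma provides a substitute for the transcendental lattice of a surface. It is closely related to Pawar's theorem \cite{Paw} and to Vial's use of O'Sullivan's theorem in \cite{Via}.

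\begin{lemma}\label{lem:T}
There is an $\cR$-stable Hodge substructure $\rT\subset\rH^g(X,\QQ)$ such that:
\begin{enumerate}
\item an element of $\cR$ kills $\CH_0(X)_{(g)}$ if and only if it kills $\rT$;
\item $\rH^{g,0}(X)\subset\rT_\CC$;
\item $\rT$ is primitive for every polarization;
\item every element of $\cR\otimes\CC$ that is homogeneous of nonzero degree on cohomology kills $\rT_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\cR$ preserves $\CH^*(X)_{(g)}=\CH_0(X)_{(g)}$. The annihilator $J$ of this module is a two-sided ideal. Since $\cR$ is semisimple, $J=(1-e)\cR$ for a central idempotent $e$. Put $\rT=e\,\rH^*(X,\QQ)$. It is $\cR$-stable. By \eqref{eq:commutant}, an element $\gamma$ kills $\rT$ exactly when $\gamma e=0$, that is, when $\gamma\in J$. This proves (1).

The ideal $J$ contains $[2]^*-2^g$, so $\rT\subset\rH^g(X,\QQ)$. Since $e$ preserves each $\HH_t$, the space $\rT$ is a Hodge substructure. The ideal $J$ also contains multiplication by any symmetric divisor, which gives (3). Lemma~\ref{lem:mumford}, applied to $1-e$, gives (2). Finally, (4) holds because $\rT$ is $\cR$-stable and lies in a single degree.
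\end{proof}

\begin{lemma}\label{lem:unitary}
For an autoequivalence $\Psi$, the operator $\gamma_\Psi$ on $\rT_\CC$ is diagonalizable, with eigenvalues of absolute value $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T}(4), $\gamma_\Psi$ acts on $\rT$ through its component of codimension $g$, which is a morphism of Hodge structures. The kernel of $\Psi^{-1}$ is the transpose of $\cE^\vee[g]$, and $\ch_g(\cE^\vee[g])=\ch_g(\cE)$. So the inverse of $\gamma_\Psi|_{\rT}$ is its adjoint for the intersection form. Since $\rT$ is primitive, the Hodge--Riemann relations show that $\gamma_\Psi$ preserves a positive definite Hermitian form on $\rT_\CC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}: integrality and positivity}

Write $\gamma=\gamma_\Psi$ and $f=f_\Psi$. By hypothesis, $f=1+\ell h$ for an endomorphism $h$ of $\rH_1(A_{X,\alpha},\ZZ)$. So the eigenvalues of $f$ lie in $1+\ell\,\overline{\ZZ}$, where $\overline\ZZ$ is the ring of algebraic integers.

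Let $\lambda,\lambda'$ be two eigenvalues of $\gamma$ on $\rT_\CC$. Then $\lambda/\lambda'$ is an eigenvalue of conjugation by $\gamma$ on $\End\rH^*(X,\CC)$. By \eqref{eq:clifford}, this algebra is an equivariant quotient of the tensor algebra of $\Lambda_{X,\CC}$, on which $f$ acts. Hence $\lambda/\lambda'$ is a product of eigenvalues of $f$, and
\[
\theta\coloneqq\frac{\lambda/\lambda'-1}{\ell}\in\overline\ZZ .
\]
The operator $\gamma|_{\rT}$ is defined over $\QQ$. So every Galois conjugate of $\lambda/\lambda'$ is again a ratio of two of its eigenvalues, and has absolute value $1$ by Lemma~\ref{lem:unitary}. All conjugates of $\theta$ therefore have absolute value at most $2/\ell<1$. Its norm is an integer, so $\theta=0$.

Thus $\gamma|_{\rT}$ is diagonalizable with a single eigenvalue $\varepsilon$. This eigenvalue is rational of absolute value $1$, so $\varepsilon=\pm1$. Lemma~\ref{lem:T}(2) gives $\Psi^{g,0}=\varepsilon\cdot\id$. Lemma~\ref{lem:T}(1), applied to $\gamma-\varepsilon$, gives $\Psi^{\CH_0}=\varepsilon\cdot\id$.

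For the last assertion, the autoequivalences acting trivially on $A_{X,\alpha}[3]\simeq(\ZZ/3)^{4g}$ form a subgroup of index at most $|\GL_{4g}(\ZZ/3)|$. \qed

\begin{remark}
Let $\varphi$ be a group automorphism of $X$ that fixes $X[3]$ pointwise. Theorem~\ref{thm:B} applies to $\varphi^*$. Here $\varepsilon$ is a product of eigenvalues of $\varphi$, so $\varepsilon\equiv1\pmod 3$. Thus $\varphi$ acts trivially on $\CH_0(X)_{(g)}$, on every abelian variety.
\end{remark}

\section{Removing the level condition}

\subsection{The Lefschetz group and its centralizer}

Write $S=S(X)$, and let $Z$ be the centre of $\End^0(X)$. We recall the structure of $S$ from \cite[\S\S1--2]{Mil}. As $\sigma$ runs through the $\QQ$-algebra homomorphisms $Z\to\CC$, we have
\[
V_\CC=\bigoplus_\sigma V_\sigma,\qquad V_\sigma=W_\sigma\otimes M_\sigma .
\]
The $W_\sigma$ are pairwise non-isomorphic irreducible representations of $S_\CC$, with $W_\sigma^*\simeq W_{\bar\sigma}$. The algebra $\End^0(X)\otimes\CC$ acts as $\prod_\sigma\End(M_\sigma)$.

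Each $\sigma$ belongs to a simple factor $B$ of $X$, and we give it the Albert type of $B$. Thus $\sigma\ne\bar\sigma$ exactly in type IV. If $B$ has multiplicity $m$ and $\End^0(B)$ has degree $d$ over its centre, then $k_\sigma\coloneqq\dim M_\sigma=md$. In type III, $d=2$ and $\dim W_\sigma$ is even.

It follows that
\[
\Lambda_{X,\CC}=\bigoplus_\sigma W_\sigma\otimes N_\sigma,\qquad N_\sigma=M_\sigma\oplus M_{\bar\sigma}^* .
\]
Let $U$ be the centralizer of $S_\CC$ in $\mathrm O(\Lambda_{X,\CC})$. Both $S_\CC$ and $U$ are products, with one factor for each set $\{\sigma,\bar\sigma\}$:
\[
\begin{array}{c|ccc}
\text{type of }\sigma&\text{I or II}&\text{III}&\text{IV}\\ \hline
\text{factor of }S_\CC&\mathrm{Sp}(W_\sigma)&\mathrm O(W_\sigma)&\GL(W_\sigma)\\
\text{factor of }U&\mathrm{Sp}(N_\sigma)&\mathrm O(N_\sigma)&\GL(N_\sigma)
\end{array}
\]

Let $K$ be the product of the CM factors of $Z$. Choose a set $I$ containing one member of each pair $\{\sigma,\bar\sigma\}$ of type IV. For $\sigma$ of type IV, put
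\[
p_\sigma=\frac1{k_\sigma}\dim\bigl(V_\sigma\cap\rH^{1,0}(X)\bigr).
\]
This is an integer, since the intersection is an $\End(M_\sigma)$-module. Moreover $p_\sigma+p_{\bar\sigma}=\dim W_\sigma$.

\begin{definition}\label{def:defect}
The group $\Delta(X)$ consists of the roots of unity $\nu\in K^\times$ such that
\begin{equation}\label{eq:defect}
\prod_{\sigma\in I}\sigma(\nu)^{\,p_{\tau\sigma}-p_\sigma}=1\qquad\text{for all }\tau\in\Aut(\CC).
\end{equation}
It does not depend on $I$. It is trivial if there is no factor of type IV.
\end{definition}

\subsection{The reduced norm of an equivalence}

Let $\Psi\colon\Db(X,\alpha)\to\Db(X,\beta)$ be an equivalence, and regard $f=f_\Psi$ as an automorphism of $\Lambda_X$. By \eqref{eq:clifford} and \eqref{eq:commutant}, $f$ is an isometry commuting with $S$. So $f=(f_\sigma)\in U$.

Since $\Lambda_X\simeq V\oplus V$ as a representation of $S$, the semisimple algebra $\End_S(\Lambda_X)$ has centre $Z$. Let $\nu(\Psi)\in K^\times$ be the component in $K$ of the reduced norm of $f$. Then
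\[
\sigma(\nu(\Psi))=\det f_\sigma,\qquad \det f_\sigma\cdot\det f_{\bar\sigma}=1
\]
for $\sigma$ of type IV. If $\Psi$ is an autoequivalence, then $f$ preserves a lattice. In that case $\nu(\Psi)$ is integral and all its conjugates have absolute value $1$, so it is a root of unity.

\begin{proposition}\label{prop:norm}
Assume that no simple factor of type III has multiplicity one in $X$. Let $\Psi\colon\Db(X,\alpha)\to\Db(X,\beta)$ be an equivalence with $\Psi^{g,0}=\lambda\cdot\id$ and $\lambda\in\QQ$.
\begin{enumerate}
\item The element $\nu=\nu(\Psi)$ satisfies \eqref{eq:defect}.
\item If $\sigma(\nu)=1$ for all $\sigma\in I$, then $\Psi^{\CH_0}=\lambda\cdot\id$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that an automorphism $\delta$ of $\rH^*(X,\CC)$ \emph{lifts} $h\in U$ if $\delta\,c(v)\,\delta^{-1}=c(hv)$ for all $v$. A lift is unique up to a scalar, and $\gamma=\gamma_\Psi$ lifts $f$.

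\smallskip\noindent\textbf{Step 1. Unipotent elements.}
Take $b\in(\bigwedge^2V_\CC)^S$ and $b'\in(\bigwedge^2V_\CC^*)^S$. The operators $b\wedge(-)$ and $\iota_{b'}$ lie in $\cR\otimes\CC$ and have degree $\pm2$. By Lemma~\ref{lem:T}(4), their exponentials act trivially on $\rT_\CC$.

These exponentials lift the elements of two opposite unipotent radicals, those of the stabilizers of $V_\CC$ and of $V_\CC^*$ in $U$. In a connected almost simple group, the unipotent radicals of two opposite proper parabolic subgroups generate the group. In type III our assumption gives $\dim N_\sigma\ge8$, so $\mathrm{SO}(N_\sigma)$ is almost simple. The two radicals therefore generate
\[
U^+=\prod_{\text{I, II}}\mathrm{Sp}(N_\sigma)\times\prod_{\text{III}}\mathrm{SO}(N_\sigma)\times\prod_{\sigma\in I}\mathrm{SL}(N_\sigma);
\]
compare the N\'eron--Severi Lie algebra of Looijenga--Lunts \cite{LL}. So every element of $U^+$ has a lift that commutes with $S$ and acts trivially on $\rT_\CC$.

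\smallskip\noindent\textbf{Step 2. Determinants in type IV.}
For $\sigma\in I$, choose $z_\sigma\in\CC^\times$ with $z_\sigma^{k_\sigma}=\sigma(\nu)$. Let $z\in\GL(V_\CC)$ act as $z_\sigma$ on $V_\sigma$ for $\sigma\in I$, and as the identity on all other summands. Then $\bigwedge z$ commutes with $S$. It lifts the element $h_z\in U$ that acts as $z$ on $V_\CC$ and as the inverse transpose on $V_\CC^*$. For $\sigma\in I$, the determinant of $h_z$ on $N_\sigma$ is $\sigma(\nu)=\det f_\sigma$.

\smallskip\noindent\textbf{Step 3. Determinants in type III.}
For $\sigma$ of type III, choose a non-isotropic vector $y\in N_\sigma$ and an orthogonal basis $w_1,\dots,w_n$ of $W_\sigma$. Put
\[
\omega_\sigma=c(w_1\otimes y)\cdots c(w_n\otimes y).
\]
Since $n$ is even, $\omega_\sigma$ lifts the reflection of $N_\sigma$ in $y$. Conjugation by $x\in S(\CC)$ multiplies $\omega_\sigma$ by $\det(x|_{W_\sigma})$.

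Let $E$ be the set of $\sigma$ of type III with $\det f_\sigma=-1$. Then $f$ is the product of an element of $U^+$, of $h_z$, and of the reflections for $\sigma\in E$. Hence
\[
\gamma=\kappa\cdot\delta\circ\textstyle\bigwedge z\circ\prod_{\sigma\in E}\omega_\sigma ,
\]
with $\kappa\in\CC^\times$ and $\delta$ a lift as in Step 1. The operators $\gamma$, $\delta$ and $\bigwedge z$ commute with $S(\CC)$. This group contains each $\mathrm O(W_\sigma)$ as a direct factor, so $E$ is empty. We obtain
\begin{equation}\label{eq:onT}
\gamma=\kappa\cdot\textstyle\bigwedge z\qquad\text{on }\rT_\CC .
\end{equation}

\smallskip\noindent\textbf{Step 4. Conclusion.}
Under the hypothesis of (2), we may take $z=\id$. Then $\gamma$ is a scalar on $\rT$. This scalar is $\lambda$ by Lemma~\ref{lem:T}(2), and Lemma~\ref{lem:T}(1) gives (2).

For (1), let $\Omega$ span $\rH^{g,0}(X)$. It is homogeneous of degree $k_\sigma p_\sigma$ in $V_\sigma$. Let $\tau\in\Aut(\CC)$ act on the coefficients of $\rH^*(X,\QQ)\otimes\CC$. Then $\tau^{-1}\Omega$ lies in $\rT_\CC$ and has degree $k_\sigma p_{\tau\sigma}$ in $V_\sigma$. Since $\gamma$ and $\lambda$ are rational, $\gamma$ multiplies $\tau^{-1}\Omega$ by $\lambda$. Now \eqref{eq:onT} gives
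\[
\kappa\prod_{\sigma\in I}\sigma(\nu)^{p_\sigma}=\lambda=\kappa\prod_{\sigma\in I}\sigma(\nu)^{p_{\tau\sigma}}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:C} and~\ref{thm:A}}

We use the classification of simple complex abelian varieties of dimension at most $3$; see \cite[\S2]{MZ}. None is of type III. One of type IV is either of CM type, or a threefold whose endomorphism algebra is an imaginary quadratic field acting with signature $(2,1)$.

\begin{lemma}\label{lem:lattice}
Suppose that the simple factors of type IV of $X$, counted without multiplicity, have total dimension at most $3$. Then the vectors $(p_{\tau\sigma}-p_\sigma)_{\sigma\in I}$, for $\tau\in\Aut(\CC)$, generate $\ZZ^I$.
\end{lemma}

\begin{proof}
For a threefold of signature $(2,1)$ we have $|I|=1$, and complex conjugation gives the vector $\pm1$.

Otherwise all the factors in question are of CM type, and $n\coloneqq|I|\le3$. Changing $I$ only changes signs of coordinates, so we take $I=\{\sigma\mid p_\sigma=1\}$. The functions $\tau\mapsto p_{\tau\sigma}$ are pairwise distinct. Indeed, let $Y$ be the product of the distinct CM factors. These functions determine the characters of the Mumford--Tate torus of $Y$ on $\rH^1(Y,\CC)$. The characters are distinct, because the commutant $\End^0(Y)=K$ is commutative.

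Let $O\subset\{0,1\}^n$ be the set of vectors $(p_{\tau\sigma})_{\sigma\in I}$. It contains $\mathbf 1=(1,\dots,1)$. By complex conjugation it is stable under $x\mapsto\mathbf 1-x$. So $0\in O$, and it suffices to show that $O$ generates $\ZZ^n$.

This is clear for $n\le1$. For $n=2$, the two coordinates differ somewhere on $O$, so $O$ contains both unit vectors. For $n=3$, every vertex other than $0$ and $\mathbf 1$ is a unit vector or its complement. If $O$ contained at most one unit vector, two coordinates would agree on all of $O$. So $O$ contains two unit vectors and $\mathbf 1$, and these generate $\ZZ^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Proposition~\ref{prop:norm}, $\Psi\mapsto\nu(\Psi)$ is a homomorphism from the group of symplectic autoequivalences to $\Delta(X)$, and its kernel acts trivially on $\CH_0(X)_{(g)}$. If $\Delta(X)$ is trivial, this gives the implication $\Rightarrow$ of Conjecture~\ref{conj} for $s=g$. The converse is Lemma~\ref{lem:mumford}, and the case $s<g$ is Proposition~\ref{prop:lower}.

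In case (1), Lemma~\ref{lem:lattice} shows that \eqref{eq:defect} forces $\sigma(\nu)=1$ for all $\sigma\in I$, whether or not $\nu$ is a root of unity. So $\Delta(X)$ is trivial. The last assertion of the theorem follows from Proposition~\ref{prop:norm} with $\lambda=\pm1$.

In case (2), $K$ is a field and $\dim B=|I|\cdot d\cdot\dim W_\sigma$. So $|I|$ and $\dim W_\sigma$ are odd, and each $p_{\bar\sigma}-p_\sigma$ is odd. Let $\nu\in\Delta(X)$. Its order is a power of $2$. Choose $\zeta\in\CC^\times$ of the same order, so that each $\sigma(\nu)$ is an odd power of $\zeta$. When $\tau$ is complex conjugation, the left side of \eqref{eq:defect} is a product of an odd number of odd powers of $\zeta$. It is therefore an odd power of $\zeta$, which forces $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rmk:auto}, we compare an autoequivalence with the identity. The case $s<g$ is Proposition~\ref{prop:lower}. For $s=g$, the implication $\Leftarrow$ is Lemma~\ref{lem:mumford}, and $\Rightarrow$ under the level condition is Theorem~\ref{thm:B}. If $g\le3$, there is no factor of type III, and Theorem~\ref{thm:C}(1) applies.
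\end{proof}

\subsection{The remaining case and Weil classes}

By Theorem~\ref{thm:B}, what remains of Conjecture~\ref{conj} concerns operators of finite order. The following example shows that it has consequences for Hodge classes.

Let $X$ have dimension $g=2n$. Let $\varphi$ be an automorphism with $\varphi^2=-1$, whose eigenvalues $i$ and $-i$ both have multiplicity $n$ on $\rH^{1,0}(X)$. Up to isogeny, these are the abelian varieties of Weil type for $\QQ(i)$. Let $V_\pm\subset V_\CC$ be the eigenspaces of $\varphi$. The Weil classes are the rational vectors in $\bigwedge^{2n}V_+\oplus\bigwedge^{2n}V_-$.

\begin{proposition}\label{prop:weil}
Suppose that $n$ is odd and that Conjecture~\ref{conj} holds for $(X,0)$ and $s=g$. Then the Weil classes of $X$ are supported on a divisor.
\end{proposition}

\begin{proof}
The autoequivalence $\varphi^*$ acts on $\rH^{g,0}$ by $i^n(-i)^n=1$. By assumption, $\delta=(\varphi^*-1)\circ\pi_g$ then kills $\CH_0(X)$. By Theorem~\ref{thm:BS}, $\delta$ is supported on $D\times X$ for a divisor $D$. So the image of its transpose in cohomology is supported on $D$. On the Weil classes, $\varphi$ acts by $(\pm i)^{2n}=-1$, and the transpose of $\delta$ acts by $-2$.
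\end{proof}

\end{document}
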